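# Pulling back the Farrell-Jones Conjecture with coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartels and Reich proved that injectivity and surjectivity of the Farrell-Jones assembly map with coefficients each pull back along arbitrary group homomorphisms. We give a short proof in $K$- and $L$-theory. The two assembly maps to be compared turn out to be the augmentation of the same semi-simplicial spectrum. No comparison of orbit categories or of equivariant homology theories is needed.

## 1. Introduction

Let $\mathcal A$ be an additive category with a right action of a group $G$. Let $\mathcal F$ be a family of subgroups of $G$, i.e. a collection closed under conjugation and passage to subgroups. Projecting the classifying space $E_{\mathcal F}G$ to a point gives the assembly map

$$H_n^G(E_{\mathcal F}G;\mathbf K_{\mathcal A})\longrightarrow H_n^G(\mathrm{pt};\mathbf K_{\mathcal A}).\tag{1.1}$$

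According to the Farrell-Jones Conjecture with coefficients, it is bijective for the family $\mathcal{VC}\mathrm{yc}$ of virtually cyclic subgroups. Bartels and Reich introduced this conjecture and proved the following result [BR, Theorem 1.1, Corollary 4.3, Section 5].

**Theorem 1.2 (Bartels–Reich).** *Let $\Phi\colon\Gamma\to G$ be a group homomorphism, let $\mathcal F$ be a family of subgroups of $G$, and let $n\in\mathbb Z$. Put $\Phi^*\mathcal F=\{L\le\Gamma\mid\Phi(L)\in\mathcal F\}$. If (1.1) is injective for every $\mathcal A$, then*

$$H_n^\Gamma(E_{\Phi^*\mathcal F}\Gamma;\mathbf K_{\mathcal B})\longrightarrow H_n^\Gamma(\mathrm{pt};\mathbf K_{\mathcal B})$$

*is injective for every additive category $\mathcal B$ with right $\Gamma$-action. The same holds for surjectivity. Both statements also hold in $L$-theory.*

Our proof uses the $G$-set $S=\coprod_{H\in\mathcal F}G/H$. The source of (1.1) is glued together from the $K$-theory spectra of the categories

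$$\mathcal A*_GS,\qquad \mathcal A*_GS^2,\qquad \mathcal A*_GS^3,\qquad\dots$$

The same set $S$, with $\Gamma$ acting through $\Phi$, does this job for $\Phi^*\mathcal F$. If $\mathcal A$ is induced from $\mathcal B$, the two sequences of categories are equivalent term by term, because a sum indexed by $\gamma\in\Gamma$ can be sorted by the value of $\Phi(\gamma)$.

Earlier proofs go through a change-of-groups theorem for equivariant homology. In [BR] the categories are first compared by way of $\Gamma\times G$ and a quotient of this group. The orbit categories of $\Gamma$ and $G$ are then related by induction of spaces and a chain of identities between balanced smash products. Bartels and Lück [BL1, Sections 10–12] extend the result to non-strict involutions. Hambleton, Pedersen and Rosenthal [HPR, Sections 2–3] carry out the passage through $\Gamma\times G$ in controlled algebra. Bunke, Kasprowski and Winges [BKW, Section 8] give an abstract argument with left Kan extensions of $\infty$-categories. To apply it here, one must first identify $\mathcal A*_G-$ with such an extension.

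We replace the change-of-groups theorem by a formula involving only one group, Proposition 3.2. It is proved by choosing a convenient model for $E_{\mathcal F}G$. What remains is to check a single explicit functor.

The ingredients have precedents. The induced category and the equivalence in Proposition 2.4 are due to [BR, Corollary 2.9]. Our direct treatment by formal sums is close to [BL1, Sections 5 and 11]. For a one-point set the equivalence is a form of Cohen–Montgomery duality [CM], [A, Proposition 5.6]. Resolving a point by the powers of a $G$-set is the standard device of Dress induction [D]; see [MNN] for its use with spectra. Our contribution is the observation that this resolution makes the change-of-groups machinery unnecessary. We use the definitions of [BR] but none of its results.

The sections are as follows.

1. Introduction
2. The induced category
3. Assembly as an augmentation
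4. Inheritance properties
5. $L$-theory

## 2. The induced category

All coefficient categories are small. For a category $\mathcal C$ enriched in abelian groups, $\mathcal C_\oplus$ denotes the additive category of finite lists of objects of $\mathcal C$, with matrices as morphisms. A right $G$-action on $\mathcal A$ consists of additive functors $g^*$ with $e^*=\mathrm{id}$ and $g^*h^*=(hg)^*$.

**Definition 2.1.** Let $T$ be a left $G$-set. The objects of $\mathcal A\rtimes_GT$ are pairs $(A,t)$ of an object $A$ of $\mathcal A$ and a *label* $t\in T$. The morphisms are

$$\operatorname{mor}\big((A,t),(A',t')\big)=\bigoplus_{g\in G,\ gt=t'}\operatorname{mor}_{\mathcal A}(A,g^*A').$$

We write $g\cdot f$ for the element $f$ of the summand indexed by $g$. Composition is bilinear and determined by

$$(h\cdot f')\circ(g\cdot f)=hg\cdot(g^*f'\circ f).$$

Set $\mathcal A*_GT=(\mathcal A\rtimes_GT)_\oplus$. A $G$-map $T\to T'$ induces the functor which changes the labels and keeps the expressions $g\cdot f$.

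**Remark 2.2 (Lists and families).** In [BR, Definition 2.1] the objects are finitely supported families $(A_t)_{t\in T}$. Adding up the entries of a list that have the same label gives an equivalence $\sigma$ to that category. It respects $G$-maps up to the canonical isomorphisms between iterated direct sums. Families are functorial in $T$ only after these sums have been dealt with [BR, Remark 2.3], and lists are one way of doing so.

Any other strict model $Q$ for the families gives the same assembly maps, by the usual rectification. For $T$ in the orbit category, take as objects the pairs $(u\colon G/H\to T,\ C\in\mathcal A*_GG/H)$, and as morphisms those between the objects $u_*C$. Sending $(u,C)$ to $u_*C$, respectively to $Q(u)\sigma C$, gives strictly natural equivalences to the two models.

Now let $\Phi\colon\Gamma\to G$ be a homomorphism and $\mathcal B$ an additive category with right $\Gamma$-action. We regard every $G$-set as a $\Gamma$-set through $\Phi$.

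**Definition 2.3.** Put $\operatorname{ind}_\Phi\mathcal B=\mathcal B*_\Gamma G$. For $g\in G$, let $g^*$ be the functor induced by the $\Gamma$-map $G\to G$, $x\mapsto xg$. This defines a right $G$-action.

We write $B_x$ for the object $(B,x)$ of $\operatorname{ind}_\Phi\mathcal B$. Thus $g^*B_x=B_{xg}$, and $g^*$ does not change the expression $\gamma\cdot f$ of a morphism.

**Proposition 2.4.** *There is an equivalence of additive categories, strictly natural in the $G$-set $T$,*

$$J_T\colon\ \mathcal B*_\Gamma T\longrightarrow(\operatorname{ind}_\Phi\mathcal B)*_GT.$$

*Proof.* Put $\mathcal A=\operatorname{ind}_\Phi\mathcal B$. By definition,

$$\operatorname{mor}_{\mathcal A}(B_e,g^*B'_e)=\bigoplus_{\Phi(\gamma)=g}\operatorname{mor}_{\mathcal B}(B,\gamma^*B').$$

We can therefore define $j\colon\mathcal B\rtimes_\Gamma T\to\mathcal A\rtimes_GT$ by

$$j(B,t)=(B_e,t),\qquad j(\gamma\cdot f)=\Phi(\gamma)\cdot(\gamma\cdot f).$$

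This preserves identities. Since the $G$-action on $\mathcal A$ changes only labels, it also preserves composition:

$$j(\delta\cdot f')\circ j(\gamma\cdot f)=\Phi(\delta\gamma)\cdot\big(\delta\gamma\cdot(\gamma^*f'\circ f)\big)=j\big((\delta\cdot f')\circ(\gamma\cdot f)\big).$$

On morphisms from $(B,t)$ to $(B',t')$, the functor $j$ is the regrouping isomorphism

$$\bigoplus_{\Phi(\gamma)t=t'}\operatorname{mor}_{\mathcal B}(B,\gamma^*B')\ \cong\ \bigoplus_{gt=t'}\ \bigoplus_{\Phi(\gamma)=g}\operatorname{mor}_{\mathcal B}(B,\gamma^*B').$$

Hence $J_T=j_\oplus$ is full and faithful. It is natural in $T$ because it leaves the labels $t$ unchanged.

For each $t$, the functor $A\mapsto(A,t)$, $f\mapsto e\cdot f$, is additive. So every object of $\mathcal A*_GT$ is a finite direct sum of objects $(B_x,t)$. As $B_x=x^*B_e$, there is an isomorphism

$$x\cdot\mathrm{id}\colon\ (B_x,t)\longrightarrow(B_e,xt)=j(B,xt),$$

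with inverse $x^{-1}\cdot\mathrm{id}$. Thus $J_T$ is essentially surjective. ∎

## 3. Assembly as an augmentation

Let $\mathbb K$ be the non-connective $K$-theory functor from additive categories to spectra. We use two standard properties.

- **(K1)** An equivalence of additive categories induces a weak equivalence of spectra.
- **(K2)** The functor $\pi_*\mathbb K$ sends finite products to direct sums and directed unions to direct limits.

See for instance [BL2, Theorem 5.1]. The statement about products is the fibration sequence given there, applied to the split Karoubi filtration $\mathcal A_1\subset\mathcal A_1\times\mathcal A_2$.

For every $G$-set $T$, put $\mathbf K_{\mathcal A}(T)=\mathbb K(\mathcal A*_GT)$. Following Davis and Lück [DL, Section 4], the groups $H_*^G(X;\mathbf K_{\mathcal A})$ of a $G$-CW-complex $X$ are the homotopy groups of

$$X_+\wedge_{\operatorname{Or}G}\mathbf K_{\mathcal A}=\Big(\bigvee_{H\le G}\operatorname{map}_G(G/H,X)_+\wedge\mathbf K_{\mathcal A}(G/H)\Big)\Big/\sim.$$

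Here $(a\circ u,y)\sim(a,u_*y)$ for each $G$-map $u$ between orbits, and $\operatorname{map}_G(G/H,X)=X^H$.

**Lemma 3.1.** *For every $G$-set $T$, the natural map*

$$\mathrm{ev}\colon T_+\wedge_{\operatorname{Or}G}\mathbf K_{\mathcal A}\longrightarrow\mathbf K_{\mathcal A}(T),\qquad(a,y)\mapsto a_*y,$$

*is a weak equivalence.*

*Proof.* For $T=G/H$ it is an isomorphism, with inverse $y\mapsto(\mathrm{id},y)$. In general, let $T_i$ be the orbits of $T$. A $G$-map $G/H\to T$ lands in a single orbit, so $\mathrm{ev}$ is identified with the map

$$\bigvee_i\mathbf K_{\mathcal A}(T_i)\longrightarrow\mathbf K_{\mathcal A}(T).$$

There are no nonzero morphisms between objects labelled in different orbits. Thus $\mathcal A*_GT$ is the directed union, over the finite sets $I$ of indices, of the subcategories

$$\mathcal A*_G\coprod_{i\in I}T_i\ \simeq\ \prod_{i\in I}\mathcal A*_GT_i.$$

Now apply (K1) and (K2). ∎

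A semi-simplicial object has face maps but no degeneracies. We write $\|-\|$ for realization. For a semi-simplicial spectrum $Y_\bullet$, this is $\bigvee_p\Delta^p_+\wedge Y_p$ modulo the face relations. The skeleta filter $\|Y_\bullet\|$ by cofibrations with quotients $\Sigma^pY_p$. By the five lemma and passage to the direct limit, a degreewise weak equivalence realizes to a weak equivalence.

For a set $S$, let $S^{\bullet+1}$ be the semi-simplicial set with $p$-simplices $S^{p+1}$, whose face maps omit one coordinate.

**Proposition 3.2.** *Let $S$ be a $G$-set such that $S^H\neq\emptyset$ if and only if $H\in\mathcal F$. Then the assembly map (1.1) is isomorphic to the map induced on $\pi_n$ by the augmentation*

$$\|\mathbb K(\mathcal A*_GS^{\bullet+1})\|\longrightarrow\mathbb K(\mathcal A*_G\mathrm{pt})$$

*given by the projections $S^{p+1}\to\mathrm{pt}$.*

*Proof.* The space $X=\|S^{\bullet+1}\|$ is a $G$-CW-complex with $X^H=\|(S^H)^{\bullet+1}\|$. This is empty for $H\notin\mathcal F$. For $H\in\mathcal F$, choose $s\in S^H$. In barycentric coordinates, the homotopy

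$$[s_0,\dots,s_p;\ \lambda_0,\dots,\lambda_p]\longmapsto[s,s_0,\dots,s_p;\ \tau,(1-\tau)\lambda_0,\dots,(1-\tau)\lambda_p],\qquad 0\le\tau\le1,$$

contracts $X^H$ to the vertex $s$. So $X$ is a model for $E_{\mathcal F}G$.

We have

$$X_+\wedge_{\operatorname{Or}G}\mathbf K_{\mathcal A}\ =\ \big\|S^{\bullet+1}_+\wedge_{\operatorname{Or}G}\mathbf K_{\mathcal A}\big\|\ \xrightarrow{\ \|\mathrm{ev}\|\ }\ \|\mathbf K_{\mathcal A}(S^{\bullet+1})\|.$$

The equality holds because both sides are the quotient of $\bigvee_{H,p}(\Delta^p\times(S^H)^{p+1})_+\wedge\mathbf K_{\mathcal A}(G/H)$ by the face relations and the relations $\sim$. The arrow is a weak equivalence by Lemma 3.1. By naturality of $\mathrm{ev}$, it commutes with the projections to $\mathbf K_{\mathcal A}(\mathrm{pt})$. ∎

## 4. Inheritance properties

The precise form of Theorem 1.2 is the following statement, which is [BR, Proposition 4.2].

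**Theorem 4.1.** *Let $\Phi\colon\Gamma\to G$ be a homomorphism, $\mathcal F$ a family of subgroups of $G$, and $\mathcal B$ an additive category with right $\Gamma$-action. In every degree, the assembly maps for $(\Gamma,\Phi^*\mathcal F,\mathcal B)$ and $(G,\mathcal F,\operatorname{ind}_\Phi\mathcal B)$ are isomorphic.*

*Proof.* Put $S=\coprod_{H\in\mathcal F}G/H$. A subgroup of $G$ fixes a point of $S$ exactly when it belongs to $\mathcal F$. Hence a subgroup of $\Gamma$ fixes a point of $S$ exactly when it belongs to $\Phi^*\mathcal F$. By Proposition 3.2, the two assembly maps are given by the rows of the square

$$\begin{array}{ccc}
\|\mathbb K(\mathcal B*_\Gamma S^{\bullet+1})\|&\longrightarrow&\mathbb K(\mathcal B*_\Gamma\mathrm{pt})\\[4pt]
\big\downarrow{\scriptstyle J}&&\big\downarrow{\scriptstyle J}\\[4pt]
\|\mathbb K((\operatorname{ind}_\Phi\mathcal B)*_GS^{\bullet+1})\|&\longrightarrow&\mathbb K((\operatorname{ind}_\Phi\mathcal B)*_G\mathrm{pt}).
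\end{array}$$

By Proposition 2.4 and (K1), the square commutes and its vertical maps are weak equivalences. ∎

Taking $\mathcal A=\operatorname{ind}_\Phi\mathcal B$ in (1.1) proves the $K$-theory part of Theorem 1.2. Split injectivity is inherited in the same way. For the inclusion of a subgroup $\Gamma$, the family $\Phi^*\mathcal{VC}\mathrm{yc}$ consists of the virtually cyclic subgroups of $\Gamma$. This gives [BR, Theorem 4.5]:

**Corollary 4.2.** *The injectivity part and the surjectivity part of the $K$-theoretic Farrell-Jones Conjecture with coefficients each pass to arbitrary subgroups.*

**Remark 4.3 (Additivity is needed).** Property (K1) alone does not suffice. Replace $\mathbb K$ by the constant functor with value $H\mathbb Z$, and let $\mathcal F$ consist of the trivial subgroup. The assembly map becomes $H_*(BG;\mathbb Z)\to H_*(\mathrm{pt};\mathbb Z)$. It is bijective for Higman's group, which is acyclic [DV], but it is not injective for an infinite cyclic subgroup. In the proof of [BR, Proposition 4.2], property (K2) is used implicitly when a $G$-orbit is regarded as a $\Gamma$-set, which need not be transitive.

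## 5. $L$-theory

As in [BR, Section 5], the coefficient categories now carry an involution. This is an additive contravariant functor $\#$ which squares to the identity and commutes with the group action. The involution on $\mathcal A\rtimes_GT$ is

$$(A,t)^\#=(A^\#,t),\qquad(g\cdot f)^\#=g^{-1}\cdot(g^{-1})^*(f^\#).$$

It extends to $\mathcal A*_GT$ by transposing matrices. One sets $\mathbf L_{\mathcal A}(T)=\mathbb L^{-\infty}(\mathcal A*_GT)$. The functor $\mathbb L^{-\infty}$ satisfies (K1) and (K2) for additive categories with involution, again by [BL2, Theorem 5.1].

**Theorem 5.1.** *Theorem 4.1 and Corollary 4.2 hold in $L$-theory.*

*Proof.* A change of labels commutes with $\#$. In particular, the $G$-action on $\operatorname{ind}_\Phi\mathcal B$ commutes with its involution. Since this action does not change the expression of a morphism,

$$j(\gamma\cdot f)^\#=\Phi(\gamma)^{-1}\cdot\big(\gamma^{-1}\cdot(\gamma^{-1})^*(f^\#)\big)=j\big((\gamma\cdot f)^\#\big).$$

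On objects, $j(B,t)^\#=j(B^\#,t)$. So the equivalence $J_T$ preserves the involutions, and it is therefore an equivalence of additive categories with involution. The decomposition by orbits in Lemma 3.1 also preserves the involutions.

The proofs of Lemma 3.1, Proposition 3.2 and Theorem 4.1 use no properties of $\mathbb K$ other than (K1) and (K2). They therefore apply to $\mathbb L^{-\infty}$. ∎

This completes the proof of Theorem 1.2.
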